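\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}
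\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[The finite generation locus of semi-log canonical algebras]{The finite generation locus of semi-log canonical algebras and its variation with the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary semi-log canonical pair, projective over a complex analytic space, we determine the points of the base where the log canonical algebra is not finitely generated. They form a finite union of images of log centers on the conductor, singled out by a valuative condition. When the boundary moves in a rational polytope, this locus and the canonical model over its complement are constant on the cells of a finite rational polyhedral partition.

The proofs rest on a structure theorem: a Veronese subalgebra of the log canonical algebra is always an iterated fiber product of finitely generated algebras. As a consequence, Landi's extension theorem for stable models holds for semi-log canonical pairs and for multigraded algebras.
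\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semi-log canonical pairs}

Let $f\colon X\to T$ be a projective morphism of complex analytic spaces. If $(X,\Delta)$ is log canonical (lc), the algebra
\[
R(X/T,K_X+\Delta)=\bigoplus_{m\ge0}f_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)
\]
is locally finitely generated. For klt pairs this goes back to \cite{BCHM,Fuj22a}. In general it follows from the recent existence theorem for good minimal models \cite{Ope,HJL}, together with \cite{EH}. For \emph{semi-log canonical} (\emph{slc}) pairs the statement is false, already for normal crossing surfaces \cite{Kol11}.

Several sufficient conditions are known. Semi-ampleness descends from the normalization \cite{FG,Fuj25}. Ambro and Koll\'ar \cite{AK} descend a minimal model program whose exceptional locus contains no log center lying on the conductor $D_X$. Here a \emph{log center} is the center of a divisor of negative discrepancy. The closest result to ours is due to Landi \cite[Theorem 1.1]{Lan}. He considers a semi-dlt pair over a semi-normal base, whose normalization has a log canonical model. He proves finite generation when a good stable model, whose exceptional locus contains no stratum of $D_X$, exists over a dense Zariski-open subset of $T$ meeting the image of every log center on $D_X$.

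We drop all these hypotheses. We find exactly where finite generation fails, how this depends on $\Delta$, and what the algebra looks like when it does fail.

\subsection{Main results}

Let $E$ be a prime divisor over $X$, possibly defined only over an open subset of $T$. We say that $E$ \emph{lies over} the points of its image in $T$. For a germ $s$ of $R(X/T,K_X+\Delta)$ of degree $m>0$ at such a point, let $v_E(s)$ be the order of vanishing of $s$ along $E$, divided by $m$. Set
\[
\sigma_E(\Delta)=\inf_s v_E(s)\in[0,\infty].
\]
We call $E$ \emph{obstructing} for $(X,\Delta)$ if the infimum is finite and is not attained. Neither notion depends on the chosen point. Note that we use the sections on $X$, and not all the sections on its normalization.

A \emph{cell} is the relative interior of a rational polytope.

\begin{theorem}\label{thm:main}
Let $f\colon X\to T$ be a projective morphism of complex analytic spaces. Let $\Delta_1,\dots,\Delta_r$ be $\QQ$-divisors such that each $(X,\Delta_k)$ is slc, and let $\cP$ be their convex hull. After shrinking $T$ around any given point, there are a partition of $\cP$ into finitely many cells $\cC$ and closed analytic subsets $Z_\cC\subset T$ such that the following hold for all rational $\Delta\in\cC$.
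\begin{enumerate}
\item The algebra $R(X/T,K_X+\Delta)$ is finitely generated near a point of $T$ if and only if this point is not in $Z_\cC$.
\item A point is in $Z_\cC$ if and only if an obstructing divisor lies over it. This divisor can then be chosen with negative discrepancy and with center in $D_X$. The set $Z_\cC$ is a finite union of images of log centers of $(X,\Delta)$ lying on $D_X$.
\item Over $T\smallsetminus Z_\cC$, the space $\Projan R(X/T,K_X+\Delta)$ does not depend on $\Delta\in\cC$.
\item For every $E$, the function $\sigma_E$ is either identically $\infty$ on the rational points of $\cC$, or affine with rational values.
\end{enumerate}
\end{theorem}

There is no restriction on the Kodaira dimensions of the components. For a projective variety $X$, the theorem says that the boundaries with finitely generated log canonical ring are the rational points of a finite union of cells, and that they give only finitely many canonical models. Example~\ref{ex:wall} shows that this set of boundaries can be a wall through the interior of $\cP$. It also shows that the bound $0$ on the discrepancy in (2) cannot be lowered.

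Our second theorem describes the algebra at all points, including those of $Z_\cC$. Let $n=\dim X$, and pull $K_X+\Delta$ back to $K_W+B_W$ on a log resolution $W$ of the normalization. Let $I_d$ be the ideal of sections of positive degree whose pullback vanishes on all lc strata of $(W,B_W)$ of dimension less than $d$. The components of $W$ count as strata, so $I_0\supset I_1\supset\dots\supset I_{n+1}=0$. This is a pluricanonical analogue of the weight filtration, and it is independent of $W$ by Lemma~\ref{lem:weight}.

\begin{theorem}\label{thm:structure}
Let $(X,\Delta)$ be an slc pair of dimension $n$, projective over $T$. Shrink $T$ around any given point, and replace every graded algebra below by the positive part of a sufficiently divisible Veronese subalgebra. Write $R$ for $R(X/T,K_X+\Delta)$. For $0\le d\le n$ there exist
\begin{itemize}
\item an SNC pair $(Y_d,B_d)$ of pure dimension $d$, possibly empty or disconnected, and projective over $T$, with finitely generated log canonical algebra $A_d$,
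\item a finite group $G_d$ acting on $A_d$ and preserving the ideal $J_d$ of sections that vanish on $\lfloor B_d\rfloor$,
\end{itemize}
such that
\[
R/I_{d+1}\simeq A_d^{G_d}\times_{(A_d/J_d)^{G_d}}R/I_d .
\]
In particular, $I_d/I_{d+1}\simeq J_d^{G_d}$ is an ideal in a finitely generated algebra.
\end{theorem}

\subsection{Extension of stable models}

A \emph{good stable model} \cite[Definition 3.1]{Lan} is a bimeromorphic contraction to an slc pair with relatively ample log canonical class, which is bimeromorphic on the conductors and induces the log canonical model of the normalization.

\begin{corollary}\label{cor:extension}
Let $f$ and $\cP$ be as in Theorem~\ref{thm:main}, with each $K_X+\Delta_k$ relatively big on every component of $X$. Let $T^0\subset T$ be Zariski-open, and assume that $X^0=f^{-1}(T^0)$ meets all log centers of the pairs $(X,\Delta_k)$ lying on $D_X$. Suppose that $(X^0,\Delta|_{X^0})$ has a good stable model over $T^0$ for every rational $\Delta\in\cP$. Then the following hold locally on $T$.
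\begin{enumerate}
\item For every rational $\Delta\in\cP$, the algebra $R(X/T,K_X+\Delta)$ is finitely generated and its $\Projan$ is the good stable model of $(X,\Delta)$. Only finitely many spaces arise in this way.
\item For $\ell$ sufficiently divisible, the multigraded algebra
\[
\cR=\bigoplus_{(m_1,\dots,m_r)\in\NN^r}f_*\cO_X\Bigl(\sum_k m_k\ell(K_X+\Delta_k)\Bigr)
\]
is finitely generated.
\end{enumerate}
\end{corollary}

The case $r=1$ contains \cite[Theorem 1.1]{Lan}.

\subsection{Methods and earlier work}

We regard $R$ as an algebra of tuples of log pluricanonical forms whose residues match under bimeromorphic maps. We do not require these maps to be crepant. This makes the class of such algebras stable under restriction to the boundary of a minimal model, so that we can argue by induction on the dimension. In exchange, the maps may generate infinite groups (Example~\ref{ex:infinite}). Proposition~\ref{prop:groups} deals with these.

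Several ingredients come from elsewhere. Extending sections by means of a Mori fiber space is an idea of Fujino \cite{Fuj00}; see also the $\PP^1$-links of \cite[Chapter 4]{Kol13}. The role of log centers was discovered in \cite{AK}, and the use of finite group invariants with the Artin--Tate lemma follows \cite{Lan}. Testing finite generation on asymptotic orders of vanishing is in the spirit of Shokurov's limiting criterion \cite{Sho03}. For normal pairs, chamber decompositions go back to \cite{Sho96,BCHM}. We obtain ours from a variant of the projective bundle trick of \cite[Corollary 1.1.9]{BCHM} and the convexity argument of \cite[\S4]{ELMNP}.

We use the existence of good minimal models (Theorem~\ref{thm:gmm}), whose proofs are at present in preprint form. An input of this kind is unavoidable, since for normal $X$ Theorem~\ref{thm:main} asserts finite generation for all lc pairs.

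\subsection{Structure of the paper}

In \S\ref{sec:prelim} we study log canonical algebras as algebras of forms. In \S\ref{sec:diagrams} we introduce residue diagrams and carry out the induction. In \S\ref{sec:fg} we prove Theorem~\ref{thm:structure}, Theorem~\ref{thm:main} and Corollary~\ref{cor:extension}. Two examples are given in \S\ref{sec:examples}.

\subsection{Conventions and Notation}

For analytic pairs we follow \cite{Fuj22a,Lan}. We fix $t\in T$, and we replace $T$ by a smaller Stein neighborhood of $t$ finitely many times without comment. All maps are over $T$, and all structure morphisms are called $f$.

A \emph{variety} is a normal irreducible space, projective over $T$, whose fiber over $t$ is non-empty and connected. We choose the neighborhoods so that the finitely many varieties in use stay irreducible. A \emph{model} of a variety $Y$ is a smooth variety with a bimeromorphic map to $Y$. An \emph{SNC pair} is smooth, and its boundary has SNC support and rational coefficients in $[0,1]$.

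A \emph{divisor over $Y$} is always prime. In conditions imposed on all divisors over $Y$, we include those defined only over an open subset of $T$. The divisors that enter a construction lie over $t$. Given finitely many such divisors $E$ and a model of each, there are arbitrarily high models of $Y$ on which every $E$ is a smooth divisor dominating its given model.

In \S\ref{sec:prelim}--\S\ref{sec:examples}, algebras of forms have coherent graded pieces and live in \emph{even positive} degrees. The words \emph{finitely generated}, \emph{finite} and \emph{integral} refer to the algebra obtained by adding $\cO_T$ in degree $0$. This does not affect local finite generation \cite[Lemma 2.7]{Lan}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pluricanonical forms and residues}

Let $s$ be a meromorphic $m$-canonical form on a variety $Y$, and $E$ a divisor over $Y$. The normalized order of pole of $s$ is
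\[
b_E(s)=-\tfrac1m\ord_E s,\qquad b_E(0)=-\infty .
\]
On a product, $b_E$ is the mean of its values on the factors, weighted by their degrees. For an algebra of forms $Q$, let $b_E(Q)$ be the supremum of $b_E(s)$ over the homogeneous germs of $Q$ at a point of $f(E)$. By coherence, the maximum in each degree does not depend on this point. If $s$ is integral over $Q$, then $b_E(s)\le b_E(Q)$.

For a $\QQ$-divisor $B$ on $Y$ we put $R(Y,B)=\bigoplus_m f_*\cO_Y(mK_Y+\lfloor mB\rfloor)$, and we write $B^+$ for the positive part of $B$. If $K_Y+B$ is $\QQ$-Cartier, then $R(Y,B)$ consists of the forms with $b_E(s)\le-a(E,Y,B)$ for all $E$.

If $(Y,B)$ is lc, every $s\in R(Y,B)$ has a residue $\res_Es$. This is a form on $E$ of the same degree, with at most logarithmic poles, and it is zero exactly when $b_E(s)<1$. Residues are multiplicative and independent of the model. As degrees are even, the two iterated residues along a transversal intersection $E\cap E'$ agree.

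\begin{lemma}\label{lem:snc}
Let $\Gamma$ be a $\QQ$-divisor with SNC support and coefficients at most $1$ on a smooth variety $W$. Then
\[
R(W,\Gamma^+)=\bigl\{s: b_F(s)\le\max\{0,-a(F,W,\Gamma)\}\text{ for all }F\bigr\}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $a(F,W,\Gamma^+)<0$ implies $a(F,W,\Gamma^+)=a(F,W,\Gamma)$. Let the center of $F$ have codimension $c$, and let $\gamma_1,\dots,\gamma_k$ be the coefficients of the components of $\Gamma^+$ containing it. By \cite[2.10]{Kol13} we have $a(F,W,\Gamma^+)\ge c-1-\sum\gamma_i$, which forces $k=c$. So the center is open in a stratum of $\Supp\Gamma^+$, and no other component of $\Gamma$ contains it.
\end{proof}

The number $c-1-\sum\gamma_i$ is the discrepancy of the blowup of that stratum. Hence the log centers of an slc pair form a locally finite family, and the log centers of its restriction to an open subset are branches of them.

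Let $s\in R(W,\Theta)$, where $\Theta$ is a reduced SNC divisor on a model $W$. We say that $s$ \emph{vanishes below dimension $d$} if, as a section of $m(K_W+\Theta)$, it vanishes on all strata of $(W,\Theta)$ of dimension less than $d$. Here $W$ counts as a stratum.

\begin{lemma}\label{lem:weight}
This property does not depend on $(W,\Theta)$. For $d\le\dim W$, it holds for $s$ if and only if it holds for $\res_Es$ for all components $E$ of $\Theta$.
\end{lemma}

\begin{proof}
The second assertion is immediate. For the first, it suffices to treat a morphism $p\colon(W',\Theta')\to(W,\Theta)$ with $p^*(K_W+\Theta)=K_{W'}+\Theta'-N$, where $N\ge0$ is supported on $\Theta'$. The form $s$ vanishes on the strata contained in $\Supp N$. The other strata are the lc strata of $(W',\Theta'-N)$, and each of them maps onto a stratum of $(W,\Theta)$. Conversely, every stratum of $(W,\Theta)$ is the bimeromorphic image of one of them. This follows by induction on the codimension, using adjunction to the strict transform of a component of $\Theta$.
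\end{proof}

\subsection{MMP and vanishing theorems}

We will use the following three results.

\begin{theorem}[\cite{Ope,HJL,EH}]\label{thm:gmm}
Let $(Y,B)$ be an lc pair on a variety $Y$. After shrinking $T$, some finite sequence of steps of a $(K_Y+B)$-MMP over $T$ ends with a good minimal model or with a Mori fiber space.
\end{theorem}

For projective pairs this is \cite[Theorem 1.1]{HJL}, first obtained in \cite{Ope}, combined with \cite[Theorem 1.7]{HH}. The analytic statement follows by \cite[Theorem 1.7]{EH}. The steps preserve being dlt and $\QQ$-factorial over $t$.

\begin{theorem}[{\cite[Theorem 1.1]{Fuj22b}}]\label{thm:vanishing}
Let $(W,\Gamma)$ be an SNC pair with $\lfloor\Gamma\rfloor=0$, let $h\colon W\to V$ be a surjective morphism of varieties, and let $L$ be a line bundle with $L\sim_\QQ K_W+\Gamma+h^*H$ for a $\QQ$-Cartier divisor $H$. Then the sheaves $R^qh_*L$ are torsion-free. If $H$ is ample over $T$, then $R^pf_*R^qh_*L=0$ for $p>0$.
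\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Fuj25}}]\label{thm:brep}
Let $(Y,B)$ be lc, with $K_Y+B$ semi-ample over $T$ and $m(K_Y+B)$ Cartier. The group of crepant bimeromorphic self-maps of $(Y,B)$ over $T$ acts on $f_*\cO_Y(m(K_Y+B))$ through a finite quotient.
\end{theorem}

\subsection{Log canonical algebras as algebras of forms}\label{subsec:lcalg}

\begin{definition}
An \emph{lc algebra} on $Y$ is an algebra of forms that is either zero or equal to $R(Y',B')$ for an lc pair with $Y'$ bimeromorphic to $Y$.
\end{definition}

Adding the reduced exceptional divisor to the strict transform of the boundary, we can take $(Y',B')$ to be an SNC pair on an arbitrarily high model. Taking minima of coefficients, we see that a finite intersection of lc algebras is an lc algebra. So is the subalgebra of an lc algebra cut out by finitely many inequalities $b_E(s)\le\gamma_E$ with $\gamma_E\in\QQ_{\ge0}$.

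Let $A$ be a nonzero lc algebra. Since boundaries are effective,
\begin{equation}\label{eq:saturated}
A=\bigl\{s: b_E(s)\le\max\{0,b_E(A)\}\text{ for all }E\bigr\}.
\end{equation}
Let $(Y^{\min},B^{\min})$ be a good minimal model, given by Theorem~\ref{thm:gmm}, of an SNC pair defining $A$. Then $A=R(Y^{\min},B^{\min})$ is finitely generated, and
\[
b_E(A)=-a(E,Y^{\min},B^{\min})\quad\text{for all }E.
\]
We call a model $W$ \emph{adapted} to $A$ if $B_W=\sum_{E\subset W}b_E(A)E$ has SNC support and $b_F(A)=-a(F,W,B_W)$ for all $F$. Every log resolution of $(Y^{\min},B^{\min})$ is adapted. On an adapted model we have $A=R(W,B_W)=R(W,B_W^+)$, by Lemma~\ref{lem:snc} and \eqref{eq:saturated}. Moreover, $K_W+B_W$ is the pullback of a relatively ample class under a surjective morphism
\[
h\colon W\to V=\Projan A .
\]
A nonzero $s\in A_m$ defines an effective $\QQ$-Cartier divisor $D_s$ on $V$ with
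\begin{equation}\label{eq:zeros}
\tfrac1m\Div(s)+B_W=h^*D_s .
\end{equation}
Let $S$ be the sum of the components of $B_W$ of coefficient $1$. Let $J(A)\subset A$ be the ideal of forms with $b_E(s)<1$ for all $E$. A form lies in $J(A)$ as soon as its residues along the components of $S$ vanish, because its normalized polar divisor on $W$ is then a klt boundary. Thus $J(A)$ consists of the forms that vanish on $h(S)$. It is nonzero exactly when $h(S)\ne V$.

\begin{lemma}\label{lem:restriction}
Suppose that $b_E(A)=1$. Let $W$ be an adapted model containing $E$, and put $B_E=(B_W-E)|_E$.
\begin{enumerate}
\item The algebra $A|_E:=R(E,B_E)$ is a nonzero lc algebra, independent of $W$, and $E$ is adapted to it. It contains $\res_EA$, and $b_F(A|_E)=b_F(\res_EA)=-a(F,E,B_E)$ for all $F$.
\item Let $F\subset E$ be a prime divisor, and let $\widetilde F$ be the divisor obtained by blowing up $W$ along $F$. Then $b_{\widetilde F}(A)=b_F(A|_E)$.
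\end{enumerate}
\end{lemma}

\begin{proof}
Take a good minimal model of $(W,B_W^+)$. The discrepancy of $E$ is $-1$ on both pairs, so $E$ is not contracted. Its transform, endowed with the different, is an lc pair crepant to $(E,B_E)$. Hence $R(E,B_E)$ is an lc algebra. For $m$ divisible, $\res_EA_m$ generates $\cO_E(m(K_E+B_E))$. This gives the formula for $b_F$, and independence of $W$ follows from \eqref{eq:saturated}.

For (2), at most one component of $B_W-E$ contains $F$, and it is transversal to $E$. Both numbers equal its coefficient, or zero if there is no such component.
\end{proof}

If $A=0$ or $b_E(A)<1$, we set $A|_E=0$. In all cases $\res_EA\subset A|_E$.

\subsection{Groups of bimeromorphic maps}

In the next statement the group may be infinite, and it need not preserve the algebra.

\begin{proposition}\label{prop:groups}
Let $G$ be a finitely generated group of bimeromorphic self-maps of $Y$ over $T$.
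\begin{enumerate}
\item $G$ acts through a finite quotient on every $G$-stable lc algebra.
\item Let $A$ be any lc algebra, and let $A^G$ consist of the $G$-invariant forms in $A$. There is a $G$-stable lc algebra $A'$ with $A^G\subset A'\subset A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $A\ne0$ is $G$-stable, then $G$ preserves the numbers $b_E(A)$. So it acts crepantly on $(Y^{\min},B^{\min})$. By Theorem~\ref{thm:brep}, a subgroup of finite index acts trivially on a Veronese subalgebra. This subgroup multiplies each of finitely many homogeneous generators of $A$ by a root of unity of bounded order.

(2) We may assume $A^G\ne0$. Choose nonzero germs $s_0,\dots,s_N$ of $A^G$ at $t$, all of the same degree $m$, such that the image of
\[
\varphi=(s_0:\dots:s_N)\colon Y\dashrightarrow\PP^N\times T
\]
has the largest possible dimension. Write $A=R(W,B)$ for an SNC pair on which $\varphi$ is a morphism and $\Gamma=\sum_E\max_kb_E(s_k)E$ has SNC support. Then $\Gamma\le B$, and $\max_kb_F(s_k)=-a(F,W,\Gamma)$ for all $F$. By Lemma~\ref{lem:snc},
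\[
A_\Gamma:=R(W,\Gamma^+)=\bigl\{s:b_F(s)\le\max\{0,b_F(s_0),\dots,b_F(s_N)\}\text{ for all }F\bigr\}.
\]
Thus $A_\Gamma$ is $G$-stable. By (1), a normal subgroup $G_0$ of finite index acts trivially on it.

Call a divisor on $W$ horizontal if it dominates $\varphi(W)$, and vertical otherwise. Let $B''$ agree with $\Gamma^+$ along horizontal divisors and with $B$ along vertical ones. Put $A''=R(W,B'')\subset A$.

We claim that $A^G\subset A''$. Since $T$ is Stein, it suffices to consider a nonzero global section $s$ of $A^G$, say of degree $e$. By maximality, applied to $s^m$ and the monomials of degree $e$ in the $s_k$, the function $s^m/s_0^e$ is constant on the components of a general fiber of $\varphi$. It therefore has order zero along each horizontal divisor $E$. Hence $b_E(s)=b_E(s_0)\le\coeff_E\Gamma$, which proves the claim.

Next, $G_0$ acts trivially on $A''$. Indeed, choose a homogeneous polynomial $q$ in the $s_k$, with coefficients in $\cO_T(T)$, that vanishes on the images of the vertical components of $B$ but not on $\varphi(W)$. If $s\in A''$, then $q$ and $q^js$ lie in $A_\Gamma$ for $j\gg0$. Both are fixed by $G_0$, hence so is $s$.

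It follows that $A'=\bigcap_{g\in G}g^*A''$ is a finite intersection of lc algebras, and it has the required properties.
\end{proof}

\section{Residue diagrams}\label{sec:diagrams}

\subsection{Definition and main example}

\begin{definition}
A \emph{residue diagram} $\cD$ has finitely many \emph{nodes} $i$, each a variety $Y_i$ with an lc algebra $A_i$, and finitely many \emph{arrows} $\alpha\colon i\to j$ of two kinds.
\begin{itemize}
\item A \emph{level} arrow is a bimeromorphic map $g\colon Y_j\dashrightarrow Y_i$. We put $\alpha^*s=g^*s$.
\item A \emph{descending} arrow is a bimeromorphic map $g\colon Y_j\dashrightarrow E$ to a divisor $E$ over $Y_i$. We put $\alpha^*s=g^*\res_Es$.
\end{itemize}
No compatibility between the $A_i$ is required. The algebra of the diagram is
\[
R(\cD)=\Bigl\{(s_i)\in\prod_iA_i:\alpha^*s_i=s_j\text{ for all arrows }\alpha\colon i\to j\Bigr\}.
\]
We write $I_d(\cD)$ for the ideal of tuples whose entries all vanish below dimension $d$. The \emph{dimension} of $\cD$ is the largest dimension of a node.
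\end{definition}

\begin{example}\label{ex:slc}
Let $(X,\Delta)$ be slc, with normalization $(\Xbar,D_{\Xbar}+\Delta_{\Xbar})$, normalized conductor $D^n_{\Xbar}$ and gluing involution $\mu$. Take as nodes the components of $\Xbar$ and of $D^n_{\Xbar}$, with their log canonical algebras; on $D^n_{\Xbar}$ the boundary is the different. Take the descending arrows given by $D^n_{\Xbar}\to\Xbar$ and the level arrows given by $\mu$. Then $R(\cD)=R(X/T,K_X+\Delta)$ in even positive degrees, by \cite[Proposition 5.8]{Kol13} and \cite[Lemma 2.25]{Lan}. By Lemma~\ref{lem:weight}, $I_d(\cD)$ is the ideal $I_d$ of the introduction.
\end{example}

\subsection{Extension from the boundary}

We first describe the residues of a single lc algebra by a diagram.

\begin{construction}\label{con:boundary}
Let $A\ne0$ be an lc algebra on $Y$, and let $\cE$ be a finite set of divisors over $Y$. We use the notation of \S\ref{subsec:lcalg}.

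Suppose that $\lfloor B^{\min}\rfloor$ dominates $V$. The pair $(Y^{\min},\{B^{\min}\})$ is klt, and its log canonical class is $\QQ$-linearly equivalent to $-\lfloor B^{\min}\rfloor$ over $V$. So an MMP for it over $V$ ends with a Mori fiber space $Y'\to V'$. To run this MMP over $V$, one adds the pullback of a general sufficiently ample divisor and runs it over $T$; see \cite[Lemma 9.4]{Fuj22a}. Let $B'$ be the transform of $B^{\min}$. The pair $(Y',B')$ is crepant to $(Y^{\min},B^{\min})$, its non-klt locus is $\lfloor B'\rfloor$, and $\lfloor B'\rfloor$ is ample over $V'$.

An ample divisor on a variety of dimension at least $2$ is connected. Hence the general fiber of $\lfloor B'\rfloor\to V'$ is connected, unless the general fiber of $(Y',B')\to V'$ is $(\PP^1,0+\infty)$. We call the latter the \emph{linked} case. In it, the horizontal part of $\lfloor B'\rfloor$ has a bimeromorphic involution $\iota$ over $V'$. The residues of every $s\in A_m$ are $\iota$-invariant, since near a general fiber $s$ is the product of $(dz/z)^m$ and a form from $V'$.

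In all cases, choose an adapted model $W$ that contains the divisors of $\cE$ and dominates $Y^{\min}$, and also $Y'$ when this is defined. The diagram $\partial A$ consists of
\begin{itemize}
\item a node $(E,A|_E)$ for each $E$ that is a component of $S$ or belongs to $\cE$;
\item for distinct components $E,E'$ of $S$ and each component $C$ of $E\cap E'$, a node $C$ with algebra $(A|_E)|_C=(A|_{E'})|_C$, and descending arrows $E\to C$ and $E'\to C$;
\item in the linked case, the level arrow given by $\iota$.
\end{itemize}
For $A=0$, we let $\partial A$ consist of the nodes $(E,0)$ with $E\in\cE$.
\end{construction}

\begin{proposition}\label{prop:extension}
The residue map $A\to R(\partial A)$ has kernel $J(A)$, and it is surjective in all sufficiently divisible degrees.
\end{proposition}

\begin{proof}
Only surjectivity for $A\ne0$ needs proof. Take $m$ such that $m(K_W+B_W)$ is integral and is the pullback of a relatively very ample line bundle on $V$. Put
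\[
P=\lceil S-B_W\rceil,\qquad M=m(K_W+B_W)+P .
\]
The divisor $P$ is effective and has no component in common with $S$. It is exceptional over $Y^{\min}$, and over $Y'$ when this is defined. So $f_*\cO_W(M)=A_m$. Also,
\[
M-S=K_W+\{B_W\}+(m-1)(K_W+B_W),
\]
so Theorem~\ref{thm:vanishing} applies to $M-S$. A local section of $R(\partial A)_m$ gives sections of $m(K_W+B_W)$ on the components of $S$ that agree on their intersections. They glue to a section $\tau$ on $S$, which we must lift to $f_*\cO_W(M)$.

Suppose that $h(S)\ne V$. The map $h_*\cO_S(M)\to R^1h_*\cO_W(M-S)$ goes from a torsion sheaf to a torsion-free sheaf, so it vanishes. Since $R^1f_*h_*\cO_W(M-S)=0$, the section $\tau$ lifts.

Suppose that $h(S)=V$, and let $\pi\colon W\to V'$ be the induced morphism. Since $\pi_*\cO_W(P)=\cO_{V'}$ and $S$ dominates $V'$, we have $\pi_*\cO_W(M-S)=0$. We get an exact sequence
\[
0\to\pi_*\cO_W(M)\to\pi_*\cO_S(M)\to R^1\pi_*\cO_W(M-S)
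\]
whose last term is torsion-free. It is thus enough to lift $\tau$ near a general point of $V'$. There $m(K_W+B_W)$ is trivialized by some $s_0\in A_m$, and $u=\tau/s_0|_S$ is a holomorphic function on $S$. The fibers of $S\to\lfloor B'\rfloor$ are connected, by the Koll\'ar--Shokurov connectedness lemma. So the general fiber of $S\to V'$ is connected, except in the linked case. In that case it has two connected components, and $u$ has the same value on both because $\tau$ and $s_0|_S$ are $\iota$-invariant. Hence $u$ comes from a holomorphic function near a general point of $V'$, and $us_0$ is the desired lift.
\end{proof}

\subsection{Lowering the dimension}

\begin{construction}\label{con:reduction}
Let $\cD$ have dimension at most $n$, and call its $n$-dimensional nodes \emph{top nodes}.

Consider a connected component of the graph formed by the top nodes and their level arrows. A spanning tree identifies its varieties with a single variety $Y$. Let $A$ be the intersection of their algebras. The remaining level arrows give self-maps $g_1,\dots,g_k$ of $Y$, which generate a group $G$. A compatible tuple on this component is the same as an element of $A^G$. If $A$ is not $G$-stable, replace it by the algebra $A'$ of Proposition~\ref{prop:groups}. This does not change $A^G$. Now $G$ acts on $A$ through a finite group, and it preserves $J(A)$.

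Let $\cE_0$ be the set of components of $S$ on some adapted model; it is empty if $A=0$. Let $\cE$ consist of $\cE_0$, the divisors $g_j(E)$ for $E\in\cE_0$, and the divisors used by the descending arrows that leave the component. Form $\partial A$ with this set $\cE$. For $E\in\cE_0$ and each $j$, add the level arrow $g_j(E)\to E$ induced by $g_j$. Replace each descending arrow that leaves the component through a divisor $E$ by the corresponding level arrow leaving the node $E$.

Do this for every component, and delete the top nodes. The result is a diagram $\cD'$ of dimension less than $n$. Taking residues of the top entries and keeping the other entries defines a homomorphism $\rho\colon R(\cD)\to R(\cD')$.
\end{construction}

\begin{proposition}\label{prop:reduction}
With products taken over the components in Construction~\ref{con:reduction}, the following hold.
\begin{enumerate}
\item $\rho$ is surjective in all sufficiently divisible degrees.
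\item The projection $R(\cD)\to\prod A^G$ maps $\ker\rho$ isomorphically onto $\prod J(A)^G$.
\item $I_d(\cD)=\rho^{-1}I_d(\cD')$ for $d\le n$. In particular $\ker\rho=I_n(\cD)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau\in R(\cD')$ have sufficiently divisible degree. On each component, Proposition~\ref{prop:extension} gives $s\in A$ whose residues are the entries of $\tau$ on $\partial A$. The arrows $g_j(E)\to E$ say that $\res_E(g_j^*s-s)=0$ for all $E\in\cE_0$. Hence $g_j^*s-s\in J(A)$, and the class of $s$ in $A/J(A)$ is $G$-invariant. The average of $s$ over the finite image of $G$ is therefore an invariant form with the same residues. These averages, together with the entries of $\tau$ at the old nodes, form a preimage of $\tau$. This proves (1).

A tuple lies in $\ker\rho$ exactly when its top entries lie in the ideals $J(A)$ and its other entries vanish. Since forms in $J(A)$ have no residues, every element of $\prod J(A)^G$ extends by zero to such a tuple. This proves (2). Finally, (3) follows from Lemma~\ref{lem:weight}.
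\end{proof}

\subsection{Hulls}

Let $Q\ne0$ be an algebra of forms. A \emph{hull} of $Q$ is an lc algebra $Q^*\supset Q$ with the following property: for some nonzero homogeneous global section $c$ of $Q$, the product $cs$ is integral over $Q$ for every homogeneous germ $s$ of $Q^*$, at every point of $T$. The hull of $0$ is $0$.

Applying $b_E$ to $cs^j$ and letting $j\to\infty$, we get
\begin{equation}\label{eq:hull}
b_E(Q^*)=b_E(Q)\quad\text{for all }E.
\end{equation}
By \eqref{eq:saturated}, a hull is thus the smallest lc algebra containing $Q$. In particular, it is unique.

\begin{proposition}\label{prop:hull}
For every node $i$ of a residue diagram $\cD$, the image $Q_i$ of $R(\cD)$ in $A_i$ has a hull.
\end{proposition}

\begin{proof}
We argue by induction on the dimension, starting from the empty diagram. If $i$ is not a top node, then $Q_i$ agrees with the image of $R(\cD')$ in sufficiently divisible degrees. The hull of that image is then a hull of $Q_i$.

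Let $i$ be a top node with $Q=Q_i\ne0$. Let $A$ and $G$ be as in Construction~\ref{con:reduction}, and replace $G$ by its finite image. We have $J(A)^G\subset Q\subset A^G$.

Suppose that $J(A)\ne0$. The product over the orbit of a nonzero section gives $0\ne c\in J(A)^G$. For $s\in A$, the form $cs$ is a root of $\prod_{g\in G}(x-c\,g^*s)$, whose non-leading coefficients lie in $J(A)^G$. So $A$ is the hull of $Q$.

Suppose that $J(A)=0$. Then some component $E$ of $S$ dominates $V$, so $\res_E$ is injective on $A$. Let $Q_E^*\subset A|_E$ be the hull at the node $E$ of $\cD'$. It is also the hull of $\res_EQ$. Put
\[
Q^*=\{s\in A:\res_Es\in Q_E^*\}.
\]
By injectivity, $Q^*$ satisfies the integrality condition. It remains to show that it is an lc algebra. Inside $A|_E$, the algebra $Q_E^*$ is cut out by finitely many inequalities $b_F\le\gamma_F$ with $\gamma_F\in\QQ_{\ge0}$. So it suffices to find, for each divisor $F$ over $E$, a divisor $F'$ over $Y$ with
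\begin{equation}\label{eq:lift}
b_{F'}(s)=b_F(\res_Es)\quad\text{for all global sections }s\text{ of }A.
\end{equation}
Choose an adapted model $W$ on which $F$ is a divisor in $E$. If $h(F)=V$, take $F'=\widetilde F$ as in Lemma~\ref{lem:restriction}. Then \eqref{eq:lift} follows from \eqref{eq:zeros}, because $h^*D_s$ does not contain $F$.

Otherwise, flattening $E\to V$ \cite{Hir} gives a model $V_1\to V$ on which the image of $F$ is a prime divisor $F_1$. We may assume that $h_1\colon W\to V_1$ is a morphism and that $\Supp B_W\cup h_1^{-1}(F_1)$ is an SNC divisor. Exactly one of its components other than $E$ contains $F$; call it $F'$. It is transversal to $E$ and maps onto $F_1$. Thus $\coeff_{F'}B_W=\coeff_FB_E$, and
\[
\ord_{F'}h^*D_s=\ord_{F'}(h_1^*F_1)\cdot\ord_{F_1}D_s=\ord_F(h^*D_s|_E).
\]
Again \eqref{eq:lift} follows from \eqref{eq:zeros}.
\end{proof}

\subsection{Balanced diagrams}

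We call $\cD$ \emph{balanced} if $A_j=g^*A_i$ for each level arrow and $A_j=g^*(A_i|_E)$ for each descending arrow.

\begin{proposition}\label{prop:balanced}
If $\cD$ is balanced, the sections of $R(\cD)$ have no common zero on any $\Projan A_i$. Consequently $\prod A_i$ is finite over $R(\cD)$, and $R(\cD)$ is finitely generated near $t$.
\end{proposition}

\begin{proof}
We use induction on the dimension. In Construction~\ref{con:reduction}, the algebras of a component all coincide and are $G$-stable, so they are not changed. The diagram $\cD'$ is again balanced. For the arrow $\iota$, this holds because the two algebras have the same numbers $b_F$, by Lemma~\ref{lem:restriction}(1) and the $\iota$-invariance of the residues of $A$. For the other arrows it is clear from the construction.

By induction and Proposition~\ref{prop:reduction}(1), the first assertion holds at all nodes of $\cD'$. In particular, at a top node the sections of $R(\cD)$ have no common zero on $h(S)$. If $v\in V\smallsetminus h(S)$, choose $s\in J(A)$ not vanishing at $v$. Since $s$ is a root of $\prod_g(x-g^*s)$, some non-leading coefficient of this polynomial does not vanish at $v$. That coefficient lies in $J(A)^G\subset R(\cD)$. This proves the first assertion.

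Near $t$, finitely many sections of the same degree therefore define finite morphisms from the spaces $\Projan A_i$ to $\PP^N\times T$. So each $A_i$ is finite over the algebra they generate. We conclude by the analytic Artin--Tate lemma \cite[Lemma 2.8]{Lan}: a subalgebra with coherent graded pieces, over which a locally finitely generated algebra is finite, is locally finitely generated.
\end{proof}

\section{Finite generation of the log canonical algebra}\label{sec:fg}

\subsection{Proof of Theorem~\ref{thm:structure}}

Let $\cD_n$ be the diagram of Example~\ref{ex:slc}. For $d=n,\dots,0$, let $\cD_{d-1}$ be the result of applying Construction~\ref{con:reduction} to $\cD_d$ in dimension $d$. In sufficiently divisible degrees, Proposition~\ref{prop:reduction}(1) and (3) identify $R(\cD_d)$ with $R/I_{d+1}$.

Let $(Y_d,B_d)$ be the disjoint union of the pairs $(W,B_W^+)$ attached to the nonzero algebras $A$ at the step $\cD_d\to\cD_{d-1}$. Let $G_d$ be the product of the corresponding finite groups. By Proposition~\ref{prop:reduction}(2), the map $R/I_{d+1}\to A_d^{G_d}$ sends $I_d/I_{d+1}$ isomorphically onto $J_d^{G_d}$. It therefore induces a map
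\[
R/I_d\to A_d^{G_d}/J_d^{G_d}=(A_d/J_d)^{G_d}.
\]
The resulting square is cartesian, because it identifies the kernels of its two parallel surjections. \qed

\subsection{The criterion for a fixed boundary}

For a node $Y$ of the diagram of $(X,\Delta)$, let $Q_Y=Q_Y(\Delta)$ be the image of $R(X/T,K_X+\Delta)$ in the forms on $Y$. If $Y$ is a component of $\Xbar$ and $F$ is a divisor over $Y$, then
\begin{equation}\label{eq:vb}
v_F(s)=-a(F,X,\Delta)-b_F(s).
\end{equation}
So $F$ is obstructing exactly when $Q_Y\ne0$ and the supremum $b_F(Q_Y)$ is not attained.

\begin{theorem}\label{thm:criterion}
For an slc pair $(X,\Delta)$ projective over $T$, the following are equivalent.
\begin{enumerate}
\item $R(X/T,K_X+\Delta)$ is finitely generated near $t$.
\item No obstructing divisor lies over $t$.
\item No obstructing divisor over $t$ has negative discrepancy and center in $D_X$.
\item $Q_Y^*|_E=Q_E^*$ whenever $Y$ is a component of $\Xbar$ and $E$ is a component of $D^n_{\Xbar}$ mapping to $Y$.
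\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, each infimum is attained at a generator. So (1) implies (2), and (2) trivially implies (3).

Assume (3), and put $A=Q_Y^*$. We have $Q_E=\res_EQ_Y\subset A|_E$, hence $Q_E^*\subset A|_E$. We may assume $A|_E\ne0$. Then $b_E(Q_Y)=1$ by \eqref{eq:hull}. The divisor $E$ has discrepancy $-1$ and center in $D_X$, so this supremum is attained. Thus $Q_E\ne0$.

By \eqref{eq:saturated}, it now suffices to prove that $b_F(A|_E)\le b_F(Q_E)$ whenever $b_F(A|_E)>0$. We need only consider the finitely many such $F$ that appear on an SNC pair defining $Q_E^*$, and we may assume that they lie over $t$. Choose a model $W$ adapted to $A$ and dominating $Y$, on which $F$ is a divisor in $E$. Let $\widetilde F$ be as in Lemma~\ref{lem:restriction}. Its center on $X$ lies in $D_X$, and
\[
-a(\widetilde F,X,\Delta)\ge b_{\widetilde F}(Q_Y)=b_{\widetilde F}(A)=b_F(A|_E)>0 .
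\]
By (3), some $s\in Q_Y$ has $b_{\widetilde F}(s)=b_{\widetilde F}(A)$. By \eqref{eq:zeros}, this means that $h^*D_s$ does not contain $F$. Therefore $b_F(\res_Es)=b_F(A|_E)$, which proves (4).

Assume (4), and replace the algebra at each node by the hull of its image. This does not change $R(\cD)$. The level arrows identify the images, hence also their hulls. So the new diagram is balanced, and (1) follows from Proposition~\ref{prop:balanced}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first realize the multigraded algebra as the log canonical algebra of a single slc pair. Fix an even integer $\ell>0$ such that all $\ell\Delta_k$ are integral and all $L_k=\cO_X(\ell(K_X+\Delta_k))$ are invertible. Let $\pi\colon X^\sharp=\PP_X(\bigoplus_kL_k)\to X$, so that $\cR=\bigoplus_mf_*\cO_{X^\sharp}(m)$.

\begin{lemma}\label{lem:bundle}
There is an slc pair $(X^\sharp,\Delta^\sharp)$ with $\cO(\ell(K_{X^\sharp}+\Delta^\sharp))\simeq\cO_{X^\sharp}(1)$.
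\end{lemma}

\begin{proof}
Let $x_k$ be the homogeneous coordinates, $H_k=\{x_k=0\}$ and $H=\sum H_k$. Then $K_{X^\sharp}+H=\pi^*K_X$. Let $u_k$ be the canonical section of $\cO_X(\ell\Delta_k)$. For $0\ne c\in\CC^r$, the section $\sum c_ku_kx_k$ of $\cO(1)\otimes\pi^*\cO_X(-\ell K_X)$ defines an effective divisor $N_c$ containing no component of the conductor. The divisor $\Delta_c=H+\frac1\ell N_c$ satisfies the required linear equivalence.

Take a log resolution of the normalization that also resolves this linear system. The crepant boundary of $(X^\sharp,\Delta_c)$ on it has the form $\Xi+\frac1\ell M_c$. Here $\Xi$ is fixed and has SNC support, while $M_c$ moves in a free linear system. Over $\{x_k\ne0\}$, the $k$-th coordinate vector $c$ gives the pair $(X^\sharp,H+\pi^*\Delta_k)$, which is slc. Hence all coefficients of $\Xi$ are at most $1$. By Bertini's theorem, $(X^\sharp,\Delta_c)$ is slc for general $c$.
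\end{proof}

\begin{proposition}\label{prop:linear}
Let $Y$ be a component of $\Xbar$ or of $D^n_{\Xbar}$. After shrinking $T$, there is a partition of $\cP$ into finitely many cells $\cC$, each of which satisfies one of the following.
\begin{enumerate}
\item $Q_Y(\Delta)=0$ for all rational $\Delta\in\cC$.
\item $Q_Y(\Delta)\ne0$ for all rational $\Delta\in\cC$. Moreover, there are a model $W_Y$ and $\QQ$-divisors $B_Y(\Delta)$, affine in $\Delta$ and supported on a fixed SNC divisor, with
\[
b_F(Q_Y(\Delta))=-a(F,W_Y,B_Y(\Delta))
\]
for all divisors $F$ over $Y$, lying over any point of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim\cP$. After triangulating, we may assume that $\cP$ is a simplex with vertices $\Delta_k$. The variety $Y^\sharp=Y\times_XX^\sharp$ is a node of the diagram of $(X^\sharp,\Delta^\sharp)$. Let $Q$ be the image of the positive part of $\cR$ in $\bigoplus_mf_*\cO_{Y^\sharp}(m)$. A section of multidegree $(m_1,\dots,m_r)$ can be viewed as a form of degree $\ell\sum m_k$ on $Y$. We call $\sum m_k\Delta_k/\sum m_k\in\cP$ its \emph{weight}. The sections of $Q$ of weight $\Delta$ form a Veronese subalgebra of $Q_Y(\Delta)$. We may assume $Q\ne0$.

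Apply Proposition~\ref{prop:hull} at the node $Y^\sharp$, and let $Q^*\supset Q$ be the $\ell$-th Veronese subalgebra of the hull. It is finitely generated. By \eqref{eq:saturated} and \eqref{eq:hull}, it consists of the sections whose normalized order of vanishing along every divisor over $Y^\sharp$ is at least the infimum of these orders on $Q$. This description does not involve $\Delta^\sharp$. So $Q^*$ is stable under the torus that rescales the $x_k$, that is, it is multigraded.

The sections $c\in Q$ of a given degree for which $cQ^*$ is integral over $Q$ form a torus-stable vector space. So we can choose such a section $c\ne0$ that is multihomogeneous. Choose also nonzero multihomogeneous generators $s_1,\dots,s_N$ of $Q^*$. Let $w_j$ be their weights, and let $\cP'$ be the convex hull of the $w_j$. Outside $\cP'$ we have $Q_Y(\Delta)=0$. For $\Delta\in\cP'$, set
\[
\beta_F(\Delta)=\max\Bigl\{\sum_ja_jb_F(s_j):a_j\ge0,\ \sum_ja_j=1,\ \sum_ja_jw_j=\Delta\Bigr\}.
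\]
If $\Delta$ is rational, then $b_F(Q_Y(\Delta))\le\beta_F(\Delta)$, and $\beta_F(\Delta)=b_F(s)$ for a monomial $s$ of weight $\Delta$ in the generators.

Suppose that $\Delta$ is rational and lies in the relative interior of $\cP'$. Then the product of a suitable positive power of $c$ and a suitable monomial is a form $c'$ of weight $\Delta$. For every $e$, the form $c's^e$ is integral over $Q$, hence over $Q_Y(\Delta)$. It follows that $Q_Y(\Delta)\ne0$. Letting $e\to\infty$, we also get $b_F(Q_Y(\Delta))=\beta_F(\Delta)$.

The concave function $\beta_F$ is affine on the simplices of some triangulation of $\cP'$ with vertices among the $w_j$. There are finitely many such triangulations. So a common rational refinement makes all the $\beta_F$ affine on each closed simplex. At a vertex $w$ of this refinement, $\beta_F(w)$ is the maximum of $b_F$ over finitely many monomials of a common degree, which do not depend on $F$. Let $W_Y$ resolve these finitely many linear systems, with $\bigcup_j\Supp\Div(s_j)$ an SNC divisor. Put $B_Y(\Delta)=\sum_{E\subset W_Y}\beta_E(\Delta)E$. Then $\beta_F(\Delta)=-a(F,W_Y,B_Y(\Delta))$ at the vertices, hence on each simplex.

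This settles the complement and the relative interior of $\cP'$. The proper faces of $\cP'$ are handled by the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a common refinement of the partitions given by Proposition~\ref{prop:linear} for all nodes, and fix a cell $\cC$. Part (4) follows from \eqref{eq:vb}. For the rest, note that a non-negative affine function on $\cC$ vanishes either everywhere or nowhere.

Let $Y$ be a component of $\Xbar$ with $Q_Y(\Delta)\ne0$ on $\cC$, and let $E$ be a component of $D^n_{\Xbar}$ mapping to $Y$. Passing to higher models, we may assume that $E$ is a smooth divisor on $W_Y$, and that it equals $W_E$ when $Q_E(\Delta)\ne0$. The coefficient of $E$ in $B_Y(\Delta)$ is affine and at most $1$. So it equals $1$ either everywhere or nowhere on $\cC$. In the first case, we define a closed analytic subset $\Sigma_E\subset E$ as follows. If $Q_E(\Delta)=0$ on $\cC$, put $\Sigma_E=E$. Otherwise put
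\[
\Sigma_E=\Supp\bigl((B_Y(\Delta)-E)|_E-B_E(\Delta)\bigr).
\]
This divisor is effective, because $Q_E=\res_EQ_Y$, and it is affine in $\Delta$. So its support does not depend on $\Delta\in\cC$. We set $Z_\cC=\bigcup_Ef(\Sigma_E)$, which is closed and analytic.

Let $t'\in T$ and let $\Delta\in\cC$ be rational. By \eqref{eq:hull}, the pairs $(W_Y,B_Y(\Delta))$ and $(W_E,B_E(\Delta))$ compute the numbers $b_F$ of the hulls formed at $t'$. By Lemma~\ref{lem:restriction}, condition (4) of Theorem~\ref{thm:criterion} therefore holds at $t'$ exactly when $t'\notin Z_\cC$. That theorem, applied at $t'$, gives (1) and the first two sentences of (2).

If $t'\in Z_\cC$, take an obstructing divisor over $t'$ with negative discrepancy and center in $D_X$. It is obstructing over every point of its image, so this image lies in $Z_\cC$. Its center is a branch of a log center $C\subset D_X$. Since $C$ is irreducible and $Z_\cC$ is analytic, $t'\in f(C)\subset Z_\cC$. There are finitely many log centers, so (2) follows.

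For (3), we work over $T\smallsetminus Z_\cC$. Let $(W,B(\Delta))$ be the disjoint union of the pairs $(W_Y,B_Y(\Delta))$, over the components $Y$ of $\Xbar$ with $Q_Y(\Delta)\ne0$. By Proposition~\ref{prop:balanced}, the sections of $R(X/T,K_X+\Delta)$ have no common zero as sections of multiples of $K_W+B(\Delta)$. They define a surjective morphism $\phi_\Delta$ from $W$ to the reduced space $X_\Delta=\Projan R(X/T,K_X+\Delta)$.

Given rational $\Delta,\Delta'\in\cC$, write $\Delta=a\Delta'+(1-a)\Delta''$ with $\Delta''\in\cC$ and $0<a<1$ both rational. Work locally on the base, and take $m$ sufficiently divisible. The products of sections of $am(K_X+\Delta')$ and of $(1-a)m(K_X+\Delta'')$ are sections of $m(K_X+\Delta)$. They have no common zero on $W$, since $B$ is affine. Through the Segre embedding they define a morphism $X_\Delta\to X_{\Delta'}\times_TX_{\Delta''}$. We obtain a morphism $X_\Delta\to X_{\Delta'}$ compatible with $\phi_\Delta$ and $\phi_{\Delta'}$. It is unique, so it exists globally. Exchanging $\Delta$ and $\Delta'$ gives its inverse.
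\end{proof}

\subsection{Proof of Corollary~\ref{cor:extension}}

Let $\Delta\in\cC$ be rational. Write $R$ and $\overline R$ for the log canonical algebras of $(X,\Delta)$ and of its normalization. Over $T^0$, the algebra $R$ is that of the good stable model \cite[Proposition 3.6]{Lan}, so $Z_\cC\cap T^0=\emptyset$. Discrepancies are affine in the boundary, so each log center of $(X,\Delta)$ is a log center of some $(X,\Delta_k)$. Theorem~\ref{thm:main}(2) now gives $Z_\cC=\emptyset$. Hence $R$ is locally finitely generated, and $X^c=\Projan R$ depends only on $\cC$.

The forms in $\overline R$ with zero residue along the conductor form an ideal $I$ of both $R$ and $\overline R$. By bigness, $I$ is nonzero on every component of $\Xbar$. So the hulls at these nodes are the factors of $\overline R$, and $\overline R$ is finite over $R$ by Theorem~\ref{thm:criterion} and Proposition~\ref{prop:balanced}. We obtain a finite morphism $\nu\colon\Xbar^c=\Projan\overline R\to X^c$ from the log canonical model. It is an isomorphism away from the zero set of $I$.

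Every component of $D_X$ is a log center, so it meets $X^0$ and is not contracted. Thus the zero set of $I$ is the transform $D^c$ of the conductor, and $\nu$ is the normalization. The space $X^c$ is normal outside $\nu(D^c)$ and demi-normal over $T^0$. The union $U$ of these two open subsets has complement of codimension at least $2$.

For $m$ sufficiently divisible, a section of $\cO(m)$ on the $S_2$-hull of $X^c$ pulls back to a section of $\overline R_m$. Its residue is $\mu$-invariant over $T^0$, hence everywhere, so it lies in $R_m$. Therefore $X^c$ equals its $S_2$-hull and is demi-normal. Let $\Delta^c$ be the transform of $\Delta$. The sheaves $\cO(m)$ and $\cO(m(K_{X^c}+\Delta^c))$ agree on $U$, hence on $X^c$. So $(X^c,\Delta^c)$ is slc with relatively ample log canonical class, and it is the good stable model. This proves (1).

Let $\overline\cR$ be the analogue of $\cR$ on $\Xbar$. By Lemma~\ref{lem:bundle} and Theorem~\ref{thm:gmm}, it is locally generated by finitely many multihomogeneous sections. Each generator of positive degree lies in $\overline R$ for some rational $\Delta\in\cP$. It thus satisfies a homogeneous integral equation over $R$, whose coefficients lie in $\cR$. Hence $\overline\cR$ is finite over $\cR$, and (2) follows from the Artin--Tate lemma. \qed

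\section{Examples}\label{sec:examples}

The first example is a variant, with moving coefficients, of the local computations in \cite{Kol11} and of the examples in \cite{AK}.

\begin{example}\label{ex:wall}
Let $T=\{xy=0\}\subset\CC^3$, with components $T_1=\{y=0\}$ and $T_2=\{x=0\}$. Let $X$ be the blowup of $T$ at the origin. Let $E_i$ be the exceptional curve over $T_i$, and let $C_i$ be the strict transform of $T_i\cap\{z=0\}$. The pair with boundary
\[
\Delta=aC_1+bC_2+c(E_1+E_2),\qquad 0\le a,b\le c\le1,
\]
is semi-SNC. For $m$ sufficiently divisible, its sections of degree $m$ are the pairs
\[
\Bigl(\varphi_1(x,z)\,z^{-ma}\bigl(\tfrac{dx}{x}\wedge dz\bigr)^m,\ \varphi_2(y,z)\,z^{-mb}\bigl(\tfrac{dy}{y}\wedge dz\bigr)^m\Bigr)
\]
with $\varphi_1,\varphi_2$ holomorphic and $z^{-ma}\varphi_1(0,z)=z^{-mb}\varphi_2(0,z)$.

If $a=b$, this is the algebra of the $\QQ$-Cartier divisor $K_T+a\{z=0\}$, so it is finitely generated. If $a<b$, then $\varphi_2$ ranges over the ideal $(y,z^{m(b-a)})$. The minimum of $v_{E_2}$ in degree $m$ is $c-b+\frac1m$, so $E_2$ is obstructing. The case $a>b$ is symmetric. Thus finite generation at the origin holds exactly on the wall $a=b$.

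Every divisor over $X$ other than the two branches of the conductor has discrepancy at least $-c$, and those two branches are not obstructing. Since $c$ can be arbitrarily small, no negative constant can replace the bound $0$ in Theorem~\ref{thm:main}(2). In particular, lc places do not detect the failure of finite generation.
\end{example}

The second example shows that infinite groups occur in Construction~\ref{con:reduction}, and that a hull can be smaller than the algebra of the normalization.

\begin{example}\label{ex:infinite}
Let $\Xbar$ be the blowup of $\PP^1_z\times\PP^1_w$ at $(\frac12,0)$ and $(2,\infty)$. Glue the strict transforms of $\{w=0\}$ and $\{w=\infty\}$ by $(z,0)\sim(2z,\infty)$. The result is a normal crossing surface $X$. It is projective, because an ample line bundle with equal degrees on the two rational curves descends to it. Let $\Delta$ be the image of the sum of the two exceptional curves and the fibers $z=0,1,\infty$. The gluing matches the points where these curves meet the conductor, so $(X,\Delta)$ is slc.

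The sections of degree $m$ on $\Xbar$ are the forms $\varphi(z)(\frac{dz}{z}\wedge\frac{dw}{w})^m$, where $\varphi$ has a pole of order at most $m$ at $z=1$ and no other pole. Such a form descends to $X$ exactly when $\varphi(2z)=\varphi(z)$, that is, when $\varphi$ is constant. So the log canonical ring of $(X,\Delta)$ is finitely generated, although that of its normalization is not finite over it.
\end{example}

\end{document}
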